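# Admissible filtrations on isocrystals by way of Frobenius eigenvectors

Claude

*Autonomous unpublished manuscript*

## 0 – Statement of the results

Fix a finite extension $F$ of $\mathbf Q_p$, with uniformizer $\pi$ and residue field $k_F$, and an algebraically closed field $k\supset k_F$. Put $L=F\otimes_{W(k_F)}W(k)$. We write $O_L$ for its ring of integers and $\sigma$ for its Frobenius relative to $F$, so that $L^\sigma=F$. An *isocrystal* $(D,\varphi)$ is a finite-dimensional $L$-vector space with a $\sigma$-linear bijection. Its slopes $\nu_1\ge\dots\ge\nu_d$, where $d=\dim D$, form its Newton vector $\nu(D,\varphi)$, and their sum is $t_N(D)$.

Filtrations are decreasing, exhaustive, separated and indexed by $\mathbf Z$. The *type* of a filtration is the decreasing list of its jumps, counted with multiplicity. Suppose given a filtration of $D\otimes_LL'$, with $L'/L$ finite. For a sub-isocrystal $D'$, let $t_H(D')$ be the sum of the jumps of the induced filtration of $D'\otimes_LL'$. The filtration is *admissible* (weakly admissible in the language of [F]) if $t_H(D')\le t_N(D')$ for every $D'$, with equality for $D'=D$.

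For decreasing $d$-tuples, $\mu\ge\nu$ means
$$\mu_i+\dots+\mu_d\le\nu_i+\dots+\nu_d\quad(1\le i\le d),\qquad\text{with equality for } i=1.\tag{0.1}$$

This note gives short proofs of the three theorems of Fontaine and Rapoport [FR]. In the first two, $(D,\varphi)$ is an isocrystal of dimension $d$ and $\mu$ is a decreasing $d$-tuple of integers.

**Theorem 1.** *The space $D$ carries an admissible filtration of type $\mu$ if and only if $\mu\ge\nu(D,\varphi)$.*

An $O_L$-lattice $M\subset D$ has *type* $\mu$ if the elementary divisors of $\varphi(M)$ relative to $M$ are $\pi^{\mu_1},\dots,\pi^{\mu_d}$.

**Theorem 2.** *The space $D$ contains a lattice of type $\mu$ if and only if $\mu\ge\nu(D,\varphi)$.*

The necessity statements are due to Fontaine ([F], Prop. 4.3.3) and Mazur ([Ka], Th. 1.4.1). In [FR] the filtration is a Weil-generic flag, and the lattice comes from a theorem of Laffaille. Kottwitz and Rapoport [KR] obtain the lattice from a positivity property of the Satake isomorphism. In §1 both objects are written down from one cyclic vector. For the lattice this is a computation with a companion matrix, and I claim no novelty for the idea: Nie [N] proves the converse of Mazur's inequality by means of Steinberg's cross-section, the group-theoretic form of companion matrices.

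The main theorem concerns a quasi-split connected reductive group $G$ over $F$. Choose a maximal torus and a Borel subgroup $T\subset B$ over $F$, and put $\Gamma=\mathrm{Gal}(\bar F/F)$. In $X_*(T)_{\mathbf Q}$ we write $\lambda\ge\lambda'$ when $\lambda-\lambda'$ is a non-negative combination of simple coroots. On $\Gamma$-invariant elements, the absolute and the relative coroots define the same order.

A *representation* will mean a finite-dimensional algebraic representation $V$ of $G$ over $F$. We write $V_K=V\otimes_FK$.

An element $b\in G(L)$ makes each $V_L$ an isocrystal, with $\varphi=b\sigma$. Its slopes are the weights on $V$ of the Newton homomorphism $\nu_b$, a rational cocharacter of $G_L$ ([Ko], §4). The dominant conjugate $\bar\nu_b\in X_*(T)_{\mathbf Q}$ of $\nu_b$ is $\Gamma$-invariant.

Let $\mu:\mathbf G_m\to G$ be defined over a finite extension $L'$ of $L$. It filters $V_{L'}$, the step $\mathcal F^j_\mu$ being the sum of the weight spaces of weight $\ge j$. Let $\{\mu\}$ be its geometric conjugacy class, $\mu_0\in X_*(T)$ its dominant conjugate, and $\bar\mu$ the average of the $\Gamma$-orbit of $\mu_0$. The pair $(b,\mu)$ is *admissible* if $(V_L,b\sigma,\mathcal F^\bullet_\mu)$ is admissible for every representation $V$.

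**Theorem 3.** *For $G,b,L',\mu$ as above, the following are equivalent:*

*(i) some $\mu'\in\{\mu\}$ defined over $L'$ makes $(b,\mu')$ admissible;*

*(ii) $\bar\mu\ge\bar\nu_b$.*

The proof in [FR] replaces $b$ by a decent representative and separates the toral case from the semisimple one. It then attaches to a generic filtration its Harder–Narasimhan parabolic, descends this parabolic to a finite extension of $F$, and realizes it as the stabilizer of a line. The existence of the parabolic rests on the tensor product theorem of Faltings and Totaro ([Fa], [T]). The non-emptiness criterion for arbitrary reductive groups is [DOR], Th. 9.5.10; I quote it after [RV], Prop. 3.1, and have not compared the proof given there. Gleason and Lourenço [GL] prove a related density theorem by dimension estimates on stacks of bundles on the Fargues–Fontaine curve.

The proof in §2 keeps two ideas from [FR]: put the filtration in general position, and compare its smallest jump with the smallest slope. It needs none of the other steps listed above. What replaces them is the observation that *the subrepresentation generated by an eigenvector of $b\sigma$ is defined over $F$*. This lets one check admissibility directly, in all representations at once.

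We use only the following standard facts.

(A) *Dieudonné–Manin theory* ([Ko], §3). An isocrystal is the direct sum of its components $D_\alpha$ of slope $\alpha$, with $\alpha\dim D_\alpha\in\mathbf Z$, and its Newton vector determines it up to isomorphism. The decomposition is compatible with subobjects and tensor operations. For $n\in\mathbf Z$, the space $D^{\varphi=\pi^n}$ is an $F$-form of $D_n$.

(B) *Highest weight theory* in characteristic $0$ ([J], II.2 and II.5.6). Over a field splitting $T$, every antidominant character $\psi$ is the lowest weight of an irreducible module, whose weights are of the form $\psi+(\text{a sum of positive roots})$. A representation is determined by its weights with their multiplicities, so there are countably many isomorphism classes of representations.

(C) *Density.* The group $G(L)$ is Zariski dense in $G_L$ ([Bo], 18.3). Let $P\subset G_{L'}$ be the parabolic subgroup attached to $\mu$, which preserves the filtrations $\mathcal F_\mu^\bullet$. Let $U$ be the unipotent radical of the opposite parabolic, with Lie algebra $\mathfrak u$. Then $PU$ is open and dense in $G_{L'}$ ([CGP], Prop. 2.1.8). As the characteristic is $0$, the map $\exp:\mathfrak u\to U$ is an isomorphism of $L'$-varieties.

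## 1 – Proofs of Theorems 1 and 2

Write $\nu=\nu(D,\varphi)$, and normalize the valuation by $\mathrm{val}(\pi)=1$. This section is not used in §2.

**Lemma 1.1.** *There is a basis $w_1,\dots,w_d$ of $D$ such that*
$$\varphi w_i=w_{i+1}\quad(i<d),\qquad \varphi w_d=a_1w_1+\dots+a_dw_d,$$
*where $\mathrm{val}(a_i)\ge\nu_i+\dots+\nu_d$, with equality for $i=1$.*

**Proof.** For each slope $\alpha$ let $d_\alpha=\dim D_\alpha$, and put
$$Q=\prod_\alpha\,(X^{d_\alpha}-\pi^{\alpha d_\alpha})=X^d-\sum_{i=1}^d a_iX^{i-1}\in F[X].$$
The factors are pairwise coprime. By the Chinese remainder theorem, the isocrystal $(L\otimes_FF[X]/(Q),\,\sigma\otimes X)$ has Newton vector $\nu$, so it is isomorphic to $D$. Let $w_i$ be the class of $X^{i-1}$. The roots of $Q$ have valuations $\nu_1,\dots,\nu_d$, and $\pm a_i$ is their elementary symmetric function of degree $d-i+1$. This gives the estimate. ∎

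**Proof of Theorem 1.** Suppose $\mu\ge\nu$, and set $\mathcal F^j=\bigoplus_{\mu_i\ge j}Lw_i$. This filtration has type $\mu$, and $t_H(D)=t_N(D)$.

Let $D'$ be a sub-isocrystal of codimension $c$. In $D/D'$, as soon as some $w_{j+1}$ lies in the span of $w_1,\dots,w_j$, that span is $\varphi$-stable and hence is all of $D/D'$. So $w_1,\dots,w_c$ give a basis of $D/D'$. The coordinate projection $D'\to\bigoplus_{i>c}Lw_i$ is therefore bijective, and it maps $D'\cap\mathcal F^j$ into $\mathcal F^j$. Hence
$$t_H(D')\le\mu_{c+1}+\dots+\mu_d\le\nu_{c+1}+\dots+\nu_d\le t_N(D').$$

Conversely, take an admissible filtration of type $\mu$. If $D'=\bigoplus_{\beta\le\alpha}D_\beta$ has dimension $d-i+1$, then
$$\mu_i+\dots+\mu_d\le t_H(D')\le t_N(D')=\nu_i+\dots+\nu_d,$$
with equality when $D'=D$. This is (0.1) at the vertices of the Newton polygon. Between consecutive vertices the right side is affine in $i$ and the left side is convex, so (0.1) holds for all $i$. ∎

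**Proof of Theorem 2.** Put $s_i=\mu_i+\dots+\mu_d$. Suppose $\mu\ge\nu$, and let $M$ be the lattice with basis $e_i=\pi^{s_i}w_i$ $(1\le i\le d)$. Put
$$e_{d+1}=\varphi w_d=\sum_{i=1}^d a_i\pi^{-s_i}e_i.$$
By (0.1) and Lemma 1.1, the coefficients are integral and the first is a unit. So $e_2,\dots,e_{d+1}$ is also a basis of $M$. Since $\varphi e_i=\pi^{\mu_i}e_{i+1}$ for $1\le i\le d$, the lattice $M$ has type $\mu$.

Conversely, let $M$ have type $\mu$, and put $r=d-i+1$. Then $\varphi(\Lambda^rM)\subset\pi^{s_i}\Lambda^rM$, with equality for $i=1$. So the smallest slope $\nu_i+\dots+\nu_d$ of $\Lambda^rD$ is at least $s_i$, with equality for $i=1$. ∎

## 2 – Proof of Theorem 3

For a representation $V\ne0$ and a rational cocharacter $\lambda$ of $G$ over an extension of $F$, let $m_V(\lambda)$ be the smallest weight of $\lambda$ on $V$. It depends only on the conjugacy class of $\lambda$. Thus $m_V(\mu)$ is the smallest jump of $\mathcal F_\mu^\bullet$ on $V_{L'}$, and $m_V(\nu_b)$ is the smallest slope of $V_L$.

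The first lemma is a variant of the description of the dominance order by representations in [RR], §2.

**Lemma 2.1.** *One has $\bar\mu\ge\bar\nu_b$ if and only if $m_V(\mu)\le m_V(\nu_b)$ for every representation $V\neq0$.*

**Proof.** By duality of cones, $\bar\mu\ge\bar\nu_b$ is equivalent to
$$\langle\chi,\bar\mu\rangle\le\langle\chi,\bar\nu_b\rangle\quad\text{for all antidominant }\chi\in X^*(T).\tag{2.1}$$

Assume (2.1). Choose a weight $\chi$ of $V$ with $\langle\chi,\bar\nu_b\rangle=m_V(\nu_b)$. Since $\bar\nu_b$ is dominant and the Weyl group permutes the weights, we may take $\chi$ antidominant. Every $\tau\chi$, for $\tau\in\Gamma$, is a weight of $V$, and $\langle\chi,\bar\mu\rangle$ is the average of the numbers $\langle\tau\chi,\mu_0\rangle$. Therefore
$$m_V(\mu)\le\langle\chi,\bar\mu\rangle\le\langle\chi,\bar\nu_b\rangle=m_V(\nu_b).$$

Conversely, let $\chi$ be antidominant and let $\psi$ be the sum of its $\Gamma$-orbit. Take the irreducible module of lowest weight $\psi$ over a finite extension of $F$ splitting $T$, and view it as a representation $V$ over $F$. The weights of $V$ are the $\Gamma$-conjugates of the weights of that module. As $\Gamma$ fixes $\psi$ and permutes the positive roots, $m_V(\lambda)=\langle\psi,\lambda\rangle$ for all dominant $\lambda$. The hypothesis now gives $\langle\psi,\mu_0\rangle\le\langle\psi,\bar\nu_b\rangle$. Dividing by the size of the orbit yields (2.1). ∎

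The next lemma is the main step. We use $P$, $U$ and $\mathfrak u$ from (C).

**Lemma 2.2.** *Suppose $\bar\mu\ge\bar\nu_b$. Let $V$ be a representation, let $n\in\mathbf Z$, and let $v\in V_L$ be a non-zero vector with $b\sigma(v)=\pi^nv$. Then the polynomial map*
$$f_v:\mathfrak u\longrightarrow V_{L'}/\mathcal F_\mu^{n+1},\qquad x\longmapsto\exp(x)\,v,$$
*is not zero.*

**Proof.** Let $Y\subset V_L$ be the $L$-span of $G(L)v$. It is stable under $\sigma$, because
$$\sigma(gv)=\pi^n\,\sigma(g)b^{-1}v\qquad(g\in G(L)).\tag{2.2}$$
The reduced echelon basis of $Y$ relative to an $F$-basis of $V$ is unique, hence fixed by $\sigma$. So $Y=V'_L$ for an $F$-subspace $V'\subset V$, and $V'$ is a subrepresentation since $G(L)$ is Zariski dense.

As $v\in V'_L$, the integer $n$ is a slope of $V'_L$. Lemma 2.1 gives
$$m_{V'}(\mu)\le m_{V'}(\nu_b)\le n.$$
Hence $Y\not\subset\mathcal F_\mu^{n+1}$, and the condition $gv\notin\mathcal F_\mu^{n+1}$ defines a non-empty Zariski open subset of $G_{L'}$. This subset meets $PU$ and is stable under left multiplication by $P$. It therefore meets $U$. ∎

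It remains to find one point at which none of the $f_v$ vanishes. We use a compactness argument of the kind familiar from Drinfeld's half-space (compare [RZ], Ch. 1).

**Lemma 2.3.** *Let $H$ be a finite-dimensional $F$-vector space of polynomial maps $L'^N\to L'^r$. Every ball in $L'^N$ contains a ball on which no non-zero element of $H$ has a zero.*

**Proof.** After an affine change of variables, the given ball is $O_{L'}^N$. Give $L'^r$ the maximum norm, and let $\|f\|$ be the largest absolute value of a coefficient of $f$. By scaling, it suffices to consider the elements of
$$S=\{f\in H:\ |\pi|\le\|f\|\le1\}.$$
This set is compact, since $F$ is locally compact. So there are $f_1,\dots,f_m\in S$ such that every $f\in S$ satisfies $\|f-f_j\|<\|f_j\|$ for some $j$.

Divide each $f_j$ by a coefficient of largest absolute value and reduce modulo the maximal ideal. This gives finitely many non-zero polynomial maps over the infinite field $k$. Choose $a\in k^N$ at which none of them vanishes. For every $x\in O_{L'}^N$ lifting $a$, and for $f$ and $j$ as above,
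$$\|f(x)-f_j(x)\|\le\|f-f_j\|<\|f_j\|=\|f_j(x)\|.$$
Thus $f(x)\ne0$. The lifts of $a$ form the required ball. ∎

**Proof of Theorem 3.** (i) ⇒ (ii). Let $V\ne0$ be a representation, and let $D'$ be the component of smallest slope of $V_L$. All jumps of $\mathcal F^\bullet_{\mu'}$ are at least $m_V(\mu)$, so
$$m_V(\mu)\dim D'\le t_H(D')\le t_N(D')=m_V(\nu_b)\dim D'.$$
Lemma 2.1 gives (ii).

(ii) ⇒ (i). For each pair $(V,n)$, the maps $f_v$ with $v\in V_L^{\varphi=\pi^n}$ form a finite-dimensional $F$-vector space. Up to isomorphism there are countably many such pairs. By Lemmas 2.2 and 2.3 and Baire's theorem, the complete metric space $\mathfrak u\cong L'^N$ contains a point $x$ with $f_v(x)\ne0$ for all $(V,n)$ and all non-zero $v\in V_L^{\varphi=\pi^n}$.

Put $u=\exp(x)\in G(L')$ and $\mu'=u^{-1}\mu u$. Then $\mu'$ is defined over $L'$ and $\mathcal F^\bullet_{\mu'}=u^{-1}\mathcal F^\bullet_\mu$. The choice of $x$ says that
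$$V_L^{\varphi=\pi^n}\cap\mathcal F_{\mu'}^{n+1}=0\qquad\text{for all } V \text{ and } n.\tag{2.3}$$

Let $V$ be a representation and $D'\subset V_L$ a sub-isocrystal of dimension $r\geq1$. By (A), the line $\Lambda^rD'\subset(\Lambda^rV)_L$ has a generator $v$ with $\varphi v=\pi^{t_N(D')}v$. Taking the exterior product of a basis of $D'\otimes_LL'$ adapted to the induced filtration shows that $v\in\mathcal F_{\mu'}^{t_H(D')}$. So (2.3), applied to $\Lambda^rV$, gives
$$t_H(D')\le t_N(D').$$

In particular $t_H(V_L)\le t_N(V_L)$ for every $V$. Both sides change sign when $V$ is replaced by its dual, so they are equal. Hence $(b,\mu')$ is admissible. ∎

## 3 – Supplementary remarks

a) The proof shows that, when $\bar\mu\ge\bar\nu_b$, the pair $(b,u^{-1}\mu u)$ is admissible for all $u$ in a dense $G_\delta$ subset of $U(L')$.

b) Quasi-splitness serves only to define $\bar\mu$ and to prove Lemma 2.1. For an arbitrary connected reductive group, let $\Gamma$ act through the based root datum. This action differs from the natural action on the characters of a maximal $F$-torus by elements of the Weyl group, and these preserve the set of weights of any module. So §2 applies unchanged, and recovers the criterion of [DOR] as stated in [RV], Prop. 3.1.

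c) Theorem 3 holds for every *infinite* perfect field $k\supset k_F$. The implication (i) ⇒ (ii) uses only the slope decomposition, which exists over $k$. For the converse, let $\tilde L$ be the field attached to $\bar k$, and let $\tilde L'$ be a compositum of $\tilde L$ and $L'$. Apply Lemma 2.2 over $\tilde L$. Lemma 2.3 remains true for balls in $L'^N$ and polynomial maps with coefficients in $\tilde L'$, because $a$ can still be chosen in $k^N$. We obtain $\mu'$ over $L'$ such that $(b,\mu')$ is admissible over $\tilde L$, and hence over $L$. The counterexample at the end of [FR], §1, has $k$ finite.

d) Lemma 2.1 of the 2002 preprint of [FR] uses the assertion that $\mu_0$ and $\bar\mu$ have the same weights on every representation. This fails for $G=R_{E/F}\mathbf G_m$, with $E/F$ quadratic, $V=E$ and $\mu_0=(1,0)$, where $\bar\mu=(\frac12,\frac12)$. The argument above needs only the inequality $m_V(\mu)\le m_V(\bar\mu)$, together with equality for the representations built from $\Gamma$-invariant lowest weights.
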